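# A one-page proof of consistency for the fair optimization hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aswani and Olfat replace the requirement that a decision be independent of a protected attribute by a growing family of empirical moment constraints. Their main theorem says that, almost surely, the feasible sets converge to the set of fair rules and every cluster point of minimizers is an optimal fair rule. We prove this using only Hoeffding's inequality, the Borel–Cantelli lemma and the Weierstrass approximation theorem. The same estimate gives their finite-sample bound with the same constants. We also show that a scale factor, used in their proof but omitted from the arXiv statement, is necessary in general, and we locate the threshold below which it can be omitted.

## 1. The theorem and its background

### Setting

Let $Z\in\mathbb R^r$ be a protected attribute and $\Omega\in\mathbb R^p$ a feature vector. A decision rule is $B\Omega$, where $B$ lies in a compact set $\mathcal B\subset\mathbb R^{d\times p}$. Assume that, for constants $\alpha,\rho,\lambda\ge1$,
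$$
\|Z\|_\infty\le\alpha,\qquad \|\Omega\|_\infty\le\alpha^\rho\quad\text{a.s.},\qquad \sum_{j,l}B_{jl}^2\le\lambda\quad(B\in\mathcal B). \tag{A}
$$
This follows from Assumptions 1, 2 and 4 of [1], where $\Omega$ consists of monomials of degree at most $\rho$ in variables bounded by $\alpha$. The set of fair rules is
$$
\mathcal S=\{B\in\mathcal B: B\Omega\text{ is independent of }Z\}.
$$

Write $\mathbb E_n$ and $\operatorname{Cov}_n$ for expectation and covariance under the empirical law of the first $n$ terms of an i.i.d. sample. For $m,q\ge1$, let
$$
\Xi_{m,q}(B)=\mathbb E\big[Z^{\otimes m}\otimes(B\Omega)^{\otimes q}\big]-\mathbb E\big[Z^{\otimes m}\big]\otimes\mathbb E\big[(B\Omega)^{\otimes q}\big].
$$
Define $\widehat\Xi_{m,q}(B)$ in the same way using $\mathbb E_n$. The norm $\|\cdot\|$ of a tensor is its largest absolute entry. Put
$$
L_{m,q}=dp\log(1+4q)+m\log r+q\log d,\qquad
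\mathcal R_{m,q}=8\alpha^{m+\rho q}p^{q/2}\sqrt{L_{m,q}/n},
$$
$$
\tau_{m,q}=\tau_{m,q}(n)=3(1+\log n)\,\lambda^{q/2}\,\mathcal R_{m,q}.
$$
The feasible set of the hierarchy at level $k_n$ is
$$
\widehat{\mathcal S}_n=\{B\in\mathcal B:\ \|\widehat\Xi_{m,q}(B)\|\le\tau_{m,q}\text{ for all }1\le m,q\le k_n\}.
$$

Let $F$ and $F_n$ be the true and empirical risks, which may take infinite values. Assumption 3 of [1] requires almost sure pointwise convergence and epi-convergence. That is, almost surely, for all $B\in\mathcal B$ and all sequences $B_n\to B$ in $\mathcal B$,
$$
F_n(B)\to F(B),\qquad \liminf_n F_n(B_n)\ge F(B). \tag{R}
$$
The inequality also holds for convergent subsequences: fill in the missing terms with $B$.

Let $\mathcal O=\{B\in\mathcal S:F(B)\le F(B')\text{ for all }B'\in\mathcal S\}$, and define $\widehat{\mathcal O}_n$ likewise from $F_n$ and $\widehat{\mathcal S}_n$.

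Set limits are in the Painlevé–Kuratowski sense. Thus $\limsup C_n$ consists of the subsequential limits of points of $C_n$, and $\liminf C_n$ consists of the limits along the full sequence. When they agree, their common value is $\lim C_n$.

**Theorem 1** (Theorems 4 and 5 of [1]). *Assume (A), and let $k_n\to\infty$ with $k_n=O(n)$. Then the following hold almost surely.*

1. *$\mathcal S\subseteq\widehat{\mathcal S}_n$ for all large $n$, and $\lim_n\widehat{\mathcal S}_n=\mathcal S$.*
2. *If (R) holds, then $\limsup_n\widehat{\mathcal O}_n\subseteq\mathcal O$.*

### Relation to the printed statement

Numbering and statements refer to the arXiv text of [1]; I have not compared it with the journal text. There, $k_n\to\infty$ is implicit. It is also assumed that $k_n=O(\log n)$ and that the top-level tolerance tends to zero. We need neither of these two restrictions.

One correction is required. The statements in [1] print the tolerance as
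$$
\tau^\circ_{m,q}=3(1+\log n)\mathcal R_{m,q}.
$$
The proofs there, however, require the tolerance to be at least $3\mathcal G_{m,q}[n]$, in their notation, and this is exactly our $\tau_{m,q}$. The two tolerances agree when $\lambda=1$. For every $\lambda>1$, the printed statement is false in general. Section 4 gives a counterexample and proves the printed statement in essentially the whole range of levels where it is true.

### Previous work and what is new

The only earlier proof of Theorem 1 that I know is that of [1]. Lew, Bonalli and Pavone [2] prove a related theorem for a fixed number of relaxed equality constraints. They use Dudley's entropy integral, McDiarmid's inequality and random set theory. Oliveira and Thompson [3] treat finitely many expectation constraints by generic chaining.

All these arguments cover the parameter space by nets. That is unnecessary here. The constraints are polynomials in $B$, so it suffices to control their coefficients, which do not depend on $B$.

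| Task | Proof in [1] | Proof here |
|---|---|---|
| Uniformity in $B$ | Sphere nets, tensor symmetrization, Banach's theorem on symmetric multilinear forms | Expanding a product |
| Concentration | Rademacher symmetrization and two tensor tail bounds | Scalar Hoeffding inequality |
| Feasible sets | Hit-and-miss criteria and two Borel–Cantelli arguments | One Borel–Cantelli argument and the triangle inequality |
| Minimizers | Epi-convergence of indicators, a sum rule and an argmin theorem | One line of inequalities |

The ingredients are classical. The coefficient bound is the higher-degree form of the $\ell_1$–$\ell_\infty$ estimate used for quadratic risks by, for example, Greenshtein and Ritov [4]. Choosing a slack that dominates the sampling error is the strategy of [1], and is standard in set estimation [5]. The moment criterion for independence goes back to Kac [6]. The contributions of this note are the short proof and the threshold in Section 4.

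## 2. Proof of Theorem 1

We use Hoeffding's inequality [7]: if $|f|\le1$, then
$$
\mathbb P(|\mathbb E_nf-\mathbb Ef|>t)\le2e^{-nt^2/2}.
$$
Let
$$
D_{m,q}=\sup_{B\in\mathcal B}\|\widehat\Xi_{m,q}(B)-\Xi_{m,q}(B)\|.
$$

**Step 1: expand.** Every entry of $\Xi_{m,q}(B)$ has the form
$$
\operatorname{Cov}\big(u,(B\Omega)_{j_1}\cdots(B\Omega)_{j_q}\big)
=\sum_{l_1,\dots,l_q}B_{j_1l_1}\cdots B_{j_ql_q}\operatorname{Cov}(u,\Omega_{l_1}\cdots\Omega_{l_q}),
$$
where $u$ is a monomial of degree $m$ in $Z$. The same identity holds for $\operatorname{Cov}_n$. By Cauchy–Schwarz, each row of $B$ has $\ell_1$ norm at most $\sqrt{\lambda p}$. Hence
$$
D_{m,q}\le(\lambda p)^{q/2}\max_{u,v}|\operatorname{Cov}_n(u,v)-\operatorname{Cov}(u,v)|, \tag{1}
$$
where $v$ ranges over monomials of degree $q$ in $\Omega$. There are at most $r^m(q+1)^p\le e^L$ pairs $(u,v)$, where $L=L_{m,q}>1$.

**Step 2: apply Hoeffding.** The variables $\bar u=u/\alpha^m$ and $\bar v=v/\alpha^{\rho q}$ are bounded by $1$. If the sample means of $\bar u$, $\bar v$ and $\bar u\bar v$ are within $t$ of their expectations, then $\operatorname{Cov}_n(\bar u,\bar v)$ is within $3t$ of $\operatorname{Cov}(\bar u,\bar v)$. If this holds for all pairs, (1) gives
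$$
D_{m,q}\le3\alpha^{m+\rho q}(\lambda p)^{q/2}\,t. \tag{2}
$$
For $t=8(1+\log n)\sqrt{L/n}$, the right side equals $\tau_{m,q}$. A union bound therefore yields
$$
\mathbb P(D_{m,q}>\tau_{m,q})\le6e^{L-32L(1+\log n)^2}\le6n^{-64}.
$$
Consequently the event
$$
G_n=\{D_{m,q}\le\tau_{m,q}\text{ for all }m,q\le k_n\}
$$
fails with probability at most $6k_n^2n^{-64}$. By Borel–Cantelli, almost surely $G_n$ holds for all large $n$. Fix such an outcome. The rest of the proof is deterministic.

**Step 3: feasible sets.** If $B\in\mathcal S$, then every $\Xi_{m,q}(B)$ vanishes. Thus $G_n$ implies $\mathcal S\subseteq\widehat{\mathcal S}_n$.

Conversely, suppose that $n_j\to\infty$, $B_j\in\widehat{\mathcal S}_{n_j}$ and $B_j\to B$. Then $B\in\mathcal B$. For fixed $m,q$ and all large $j$, the triangle inequality gives
$$
\|\Xi_{m,q}(B_j)\|\le2\tau_{m,q}(n_j)\longrightarrow0.
$$
Since $\Xi_{m,q}$ is a polynomial, $\Xi_{m,q}(B)=0$. This holds for all $m,q$, so every polynomial has the same integral under the law of $(Z,B\Omega)$ as under the product of its two marginals. Both measures have compact support, so they are equal by the Weierstrass theorem. Hence $B\in\mathcal S$, which proves part 1.

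**Step 4: minimizers.** Suppose in addition that (R) holds for our outcome and that $B_j\in\widehat{\mathcal O}_{n_j}$. By Step 3, $B\in\mathcal S$, and every $B'\in\mathcal S$ is eventually feasible. Therefore
$$
F(B)\le\liminf_jF_{n_j}(B_j)\le\lim_jF_{n_j}(B')=F(B').
$$
Thus $B\in\mathcal O$. ∎

This completes the proof of the main theorem. The remaining sections are supplements.

## 3. Companion results

We now recover Theorems 6, 7 and 9 of [1], the first two with the same correction to the tolerance. The further finite-sample variants, Theorems 8, 10 and 11, are not treated here.

### 3.1 The finite-sample bound

For a unit vector $(s,t)\in\mathbb R^{r+d}$, put $U=\langle s,Z\rangle$, $V=\langle t,B\Omega\rangle$ and
$$
\psi_{s,t}(\zeta)=\mathbb Ee^{i\zeta(U+V)}-\mathbb Ee^{i\zeta U}\,\mathbb Ee^{i\zeta V}.
$$
Dependence is measured in [1] by
$$
\mathbb H(B)=\sup_{(s,t)}\ \inf_{T>0}\ \max\Big\{\tfrac12\sup_{|\zeta|\le T}|\psi_{s,t}(\zeta)|,\ \frac1T\Big\}.
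$$

**Corollary 2** (Theorem 6 of [1]). *Assume (A). Let $\kappa_1>0$ be arbitrary, and put $k=k_n=\lfloor\kappa_1\log n\rfloor$ and $\kappa_2=e\alpha^\rho\lambda p$. The event $G_n$ has probability at least $1-6(\kappa_1\log n/n)^2$, and on it the following hold.*

1. *If $\sup_{\mathcal B}|F_n-F|\le\eta$, then $F(\widehat B)\le F(B^*)+2\eta$ for all $\widehat B\in\widehat{\mathcal O}_n$ and $B^*\in\mathcal O$.*
2. *Every $B\in\widehat{\mathcal S}_n$ satisfies*
$$
\mathbb H(B)\le e^{1/\kappa_2}n^{\kappa_1/\kappa_2}\tau_{k,k}+\frac{\kappa_2(r+d)}{\kappa_1\log n+1}.
$$

*Proof.* The probability bound follows from Step 2. On $G_n$ the rule $B^*$ is feasible, so
$$
F(\widehat B)\le F_n(\widehat B)+\eta\le F_n(B^*)+\eta\le F(B^*)+2\eta.
$$

For part 2, put $\ell=\kappa_1\log n+1<k+2$ and $T=\ell/(\kappa_2(r+d))$. Let $V'$ be a copy of $V$ independent of $U$, so that
$$
\psi_{s,t}(\zeta)=\mathbb Ee^{i\zeta(U+V)}-\mathbb Ee^{i\zeta(U+V')}.
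$$
By Cauchy–Schwarz, both $|U+V|$ and $|U+V'|$ are at most
$$
A=\alpha^\rho\sqrt{r+\lambda p}\le\alpha^\rho\lambda p(r+d)/\sqrt2.
$$
Expand both exponentials through total degree $k+1$. For $|\zeta|\le T$, Taylor's theorem gives
$$
|\psi_{s,t}(\zeta)|\le\sum_{\substack{m,q\ge1\\ m+q\le k+1}}\frac{T^{m+q}}{m!\,q!}|\operatorname{Cov}(U^m,V^q)|+\frac{2(TA)^{k+2}}{(k+2)!}.
$$
Every term of the sum has $m,q\le k$. Hence, on $G_n$,
$$
|\operatorname{Cov}(U^m,V^q)|=|\langle\Xi_{m,q}(B),s^{\otimes m}\otimes t^{\otimes q}\rangle|\le2\tau_{k,k}r^md^q.
$$
The sum is therefore at most $2\tau_{k,k}e^{T(r+d)}=2\tau_{k,k}e^{\ell/\kappa_2}$. Since $eTA\le\ell/\sqrt2$, we also have
$$
\frac{(TA)^{k+2}}{(k+2)!}\le\Big(\frac{eTA}{k+2}\Big)^{k+2}\le2^{-\ell/2}\le\frac2\ell\le\frac1T.
$$
Thus $\mathbb H(B)\le\tau_{k,k}e^{\ell/\kappa_2}+1/T$, as claimed. ∎

### 3.2 Approximate independence

Fix numbers $b_{m,q}\ge0$. Use the tolerances $b_{m,q}+\tau_{m,q}$, and replace $\mathcal S$ by the closed set
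$$
\mathcal S_b=\{B\in\mathcal B:\|\Xi_{m,q}(B)\|\le b_{m,q}\text{ for all }m,q\}.
$$
On the same event $G_n$, every point of $\mathcal S_b$ is feasible. Also, every feasible point satisfies $\|\Xi_{m,q}(B)\|\le b_{m,q}+2\tau_{m,q}$ for $m,q\le k_n$. Passing to limits as in Steps 3 and 4 proves Theorem 1 for $\mathcal S_b$. The choice $b_{m,q}=\epsilon^{m+q}m!\,q!$ gives Theorem 7 of [1].

### 3.3 Sub-Gaussian data

Replace boundedness of $W=(Z,\Omega)$ by the condition
$$
\mathbb Ee^{\langle x,W\rangle}\le Me^{\sigma^2\|x\|_2^2}\qquad(x\in\mathbb R^{r+p}),
$$
where $M\ge1$ and $\sigma>0$. Theorem 9 of [1] uses levels $k=k_n\to\infty$ with $k=O(\sqrt{\log n})$. Its tolerances are $3C_{m,q}+C_{m,q}^2$, where
$$
C_{m,q}^6=\frac{e^2M^22^75^3}{\pi n}(1+4q)^{dp}(rm^3)^m(dq^3)^q(24\sigma^2/e)^{3m+3q}.
$$

**Corollary 3.** *With these assumptions and tolerances, the conclusions of Theorem 1 hold.*

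*Proof.* All estimates below are uniform in $m,q\le k$. Since $k\log k=o(\log n)$, we have $C_{m,q}=n^{-1/6+o(1)}$.

Each coordinate $w$ of $W$ satisfies $\mathbb E|w|^j\le j!\,\mathbb Ee^{|w|}\le2Me^{\sigma^2}j!$. By Hölder's inequality, each monomial $f$ in $W$ of degree at most $2k$ therefore satisfies
$$
\mathbb Ef^4\le2Me^{\sigma^2}(8k)!=n^{o(1)}.
$$
Expanding the fourth power gives $\mathbb E(\mathbb E_nf-\mathbb Ef)^4\le48n^{-2}\mathbb Ef^4$. By Markov's inequality,
$$
\mathbb P(|\mathbb E_nf-\mathbb Ef|>n^{-1/5})\le n^{-6/5+o(1)}.
$$
There are at most $(2k+1)^{r+p}=n^{o(1)}$ such monomials. By Borel–Cantelli, almost surely all their sample means are eventually accurate to within $n^{-1/5}$.

Since $|\mathbb Ef|\le n^{o(1)}$, inequality (1) gives $D_{m,q}\le n^{-1/5+o(1)}$, which is eventually below the tolerance. Steps 3 and 4 now apply with one change. In place of the Weierstrass theorem, use the fact that a law with an everywhere finite moment generating function is determined by its moments. ∎

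## 4. When the scale factor can be omitted

For $\lambda>1$, the printed tolerance stops working at about level $2\log\log n/\log\lambda$.

**Proposition 4.** *Assume (A), and let $k_n\to\infty$ with $k_n=O(\log n)$. Define $\widehat{\mathcal S}_n$ using $\tau^\circ_{m,q}=\lambda^{-q/2}\tau_{m,q}$. Let $\delta>0$.*

1. *In all cases, $\limsup_n\widehat{\mathcal S}_n\subseteq\mathcal S$ almost surely.*
2. *If $\lambda^{k_n}\le(\log n)^{2-\delta}$ for all large $n$, then all conclusions of Theorem 1 hold.*
3. *If $\lambda^{k_n}\ge(\log n)^{2+\delta}$ for infinitely many $n$, there is an instance satisfying the printed hypotheses of Theorems 4 and 5 of [1] in which both conclusions fail almost surely.*

In particular, part 3 applies to $k_n=\lfloor\log n\rfloor$ for every $\lambda>1$.

*Proof of part 1.* Decreasing the tolerances shrinks the feasible sets, so this follows from Theorem 1.

*Proof of part 2.* We use the maximal form of Hoeffding's inequality [7, §2]: for i.i.d. $f_i\in[-1,1]$,
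$$
\mathbb P\Big(\max_{n\le N}\Big|\sum_{i\le n}(f_i-\mathbb Ef_i)\Big|>x\Big)\le2e^{-x^2/(2N)}.
$$
Apply it with $N=2^j$ and $x=2^{j/2}j^{\delta/4}$ to all monomials of degree at most $j^2$ in $(Z/\alpha,\Omega/\alpha^\rho)$. The total failure probability is at most $2(j^2+1)^{r+p}\exp(-j^{\delta/2}/2)$, which is summable in $j$.

For large $j$ and $2^{j-1}<n\le2^j$, we have $2k_n\le j^2$. Hence, almost surely, (2) eventually holds for all $m,q\le k_n$ with $t=O((\log n)^{\delta/4}/\sqrt n)$. It follows that
$$
\max_{m,q\le k_n}\frac{D_{m,q}}{\tau^\circ_{m,q}}\le\frac{\lambda^{k_n/2}\,t\sqrt n}{8(1+\log n)}=O\big((\log n)^{-\delta/4}\big)\longrightarrow0.
$$
Steps 3 and 4 now apply unchanged.

*Proof of part 3.* The hypothesis forces $\lambda>1$. Take $d=p=r=\alpha=\rho=1$, and let $\Omega=X$ and $Z$ be independent uniform signs. Put
$$
\mathcal B=[-\sqrt\lambda,\sqrt\lambda],\qquad F_n(B)=F(B)=(B-\sqrt\lambda)^2.
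$$
This is the squared loss for the response $Y=\sqrt\lambda X$. We have $\mathcal S=\mathcal B$, $\mathcal O=\{\sqrt\lambda\}$ and $\tau^\circ_{k_n,k_n}\to0$. All the printed hypotheses hold.

Choose $\theta<1$ with $\theta(2+\delta)>2$, and set $\beta=\lambda^{\theta/2}\in(1,\sqrt\lambda)$. Let $q$ be the odd member of $\{k_n-1,k_n\}$. Since $X^q=X$,
$$
\widehat\Xi_{1,q}(B)=B^q\operatorname{Cov}_n(Z,X).
$$
If some feasible $B$ has $|B|\ge\beta$, then
$$
\sqrt n\,|\operatorname{Cov}_n(Z,X)|\le24(1+\log n)\sqrt{\log(1+4k_n)}\;\beta^{1-k_n}.
$$
Along the subsequence in the hypothesis, $\beta^{k_n}\ge(\log n)^{\theta(2+\delta)/2}$, so the right side tends to zero. By the central limit theorem, the left side converges in law to $|N(0,1)|$.

Thus $\mathbb P(\widehat{\mathcal S}_n\subseteq[-\beta,\beta])\to1$ along this subsequence. By Fatou's lemma applied to the complementary events, this inclusion holds infinitely often, almost surely. Hence $\sqrt\lambda\notin\liminf_n\widehat{\mathcal S}_n$, and the feasible sets do not converge to $\mathcal S$.

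Finally, each $\widehat{\mathcal S}_n$ is compact and contains $0$, so minimizers exist. They have a cluster point in $[-\beta,\beta]$, which lies outside $\mathcal O$. ∎
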